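\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, enumerate, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem*{Deny}{Deny's theorem}
\newtheorem*{DK}{The Darling--Kac theorem}
\renewcommand{\proofname}{\bf Proof}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\ZZ{\mathcal{Z}}
\def\XX{\mathcal{X}}
\def\FF{\mathcal{F}}
\def\MM{\mathcal{M}}
\def\I{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tod}{\stackrel{d}{\longrightarrow}}

\begin{document}

\title[Convergence of entrance chains]{Convergence of entrance chains \\ and level-crossings of random walks}
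\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entrance chain of a Markov chain into a set $A$ records its position after each step from $A^c$ to $A$. Mijatovi\'c and Vysotsky found invariant measures of such chains under recurrence-type assumptions, and proved their uniqueness and ergodicity for recurrent random walks. We strengthen ergodicity to convergence in distribution from every starting point, with no smoothness assumption on the increments. In particular, the overshoots over zero of any zero mean random walk converge weakly to their stationary law, as those authors conjectured.

We also replace their sufficient conditions for invariance by a necessary and sufficient one, valid for every Markov chain, and find all locally finite invariant measures of entrance chains of random walks in $\R^d$, recurrent or not. Finally, we remove the assumption of finite variance from their limit theorem for the number of level-crossings: we determine exactly which zero mean walks admit a non-degenerate limit, and identify it.
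\end{abstract}

\maketitle

\section{Introduction}

Let $S_n=S_0+X_1+\dots+X_n$ be a random walk in $\R^d$ whose i.i.d.\ increments are distributed as $X$. Write $\ZZ$ for the closed subgroup of $\R^d$ generated by the support of $X$. We assume that $\ZZ$ spans $\R^d$ and that $S_0\in\ZZ$. Let $\lambda$ be a Haar measure on $\ZZ$. For $d=1$ we take the Lebesgue measure if $\ZZ=\R$, and $h$ times the counting measure if $\ZZ=h\Z$.

Suppose first that $d=1$ and $S$ oscillates, so that $\limsup S_n=+\infty$ and $\liminf S_n=-\infty$ a.s. Whenever the walk steps from $(-\infty,0)$ to $[0,\infty)$, record where it lands. These \emph{overshoots} $O_1,O_2,\dots$ form a Markov chain with the invariant measure
\begin{equation}\label{eq:pi}
\pi_+(dy)=\P(X>y)\,\lambda(dy),\qquad y\in\ZZ\cap[0,\infty),
\end{equation}
see~\cite{MV20}. Its mass is $\E X^+$, which is finite exactly when $X$ is integrable, and then $\E X=0$. Replacing $S$ by any Markov chain $Y$ and the half-line by any set $A$ gives the \emph{entrance chain} of $Y$ into $A$. The positions one step earlier form the \emph{exit chain}.

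The theory of these chains is due to Mijatovi\'c and Vysotsky~\cite{MV24}, who proved three groups of results. First, an invariant measure $\mu$ of $Y$ yields explicit invariant measures of both chains if $\mu$ is recurrent, or if both $Y$ and its dual keep moving between $A$ and $A^c$ \cite[Theorems~3.1 and~4.1]{MV24}. Second, under recurrence and topological assumptions, uniqueness and ergodicity pass from $Y$ to the two chains; this applies to recurrent random walks \cite[Theorems~3.1, 3.3 and~5.2]{MV24}. Vysotsky~\cite[Theorem~4]{V24} later extended uniqueness of $\pi_+$ to all oscillating walks on the line. Third, the number $L_n$ of crossings of zero by time $n$ satisfies a central limit theorem when $\E X=0$ and $\E X^2<\infty$ \cite[Theorem~6.1]{MV24}.

Ergodicity describes time averages from almost every starting point. It does not describe the law of $O_n$ under a given $\P_x$. That law was shown in~\cite{MV20} to converge in total variation when $\E X=0$ and $X$ is lattice or spread out. It was conjectured there that $\E X=0$ alone gives weak convergence, and the difficulty is noted again in~\cite{V24}. To see the obstacle, let $X$ take the two values $-1$ and $\sqrt2$. Then the overshoots live on a countable set determined by the starting point, so no minorization condition is available. In general, the chain is not even weak Feller.

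Our main result, Theorem~\ref{thm:conv}, proves the conjecture: for \emph{every} zero mean random walk and \emph{every} $x\in\ZZ$,
\[
\P_x(O_n\in\cdot)\longrightarrow \pi_+/\E X^+\qquad\text{weakly as }n\to\infty.
\]
For all other oscillating walks, $O_n\to\infty$ in probability. The theorem also covers the exit chain, as well as entrances into bounded sets and their complements for all recurrent walks on the line and in the plane. For absolutely continuous initial laws it gives convergence in total variation, so the entrance chain is not only ergodic but mixing.

The proof does not couple walks with different starting points. We use instead that exchanging two consecutive increments can change the number of entrances by one without affecting the rest of the path. This makes the laws of $O_n$ and $O_{n+1}$ close in total variation. The mean occupation measure of the $n$th cycle between entrances is then almost invariant for the walk itself, which forces it to be close to a multiple of $\lambda$.

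We also sharpen the other results of~\cite{MV24}. Theorem~\ref{thm:inv} gives a necessary and sufficient condition for invariance, on an arbitrary measurable space. Theorem~\ref{thm:bij} transfers uniqueness and ergodicity without assuming recurrence. Theorem~\ref{thm:class} lists all locally finite invariant measures for random walks in $\R^d$. In particular, there is at most one, up to a factor, for zero mean walks in any dimension, whereas there can be more for walks with a drift. Lastly, Theorem~\ref{thm:count} shows that for a zero mean walk, a rescaled $L_n$ has a non-degenerate limit if and only if the truncated Green function varies regularly. The limit is then a Mittag-Leffler law. We do not obtain rates of convergence, and we do not study $L_n$ when $\E|X|=\infty$.

Several of our tools are classical. Section~\ref{sec:gen} rests on the Riesz decomposition of excessive measures (see Revuz~\cite[Chapter~2]{Revuz}) and on the lifting of invariant measures from~\cite[Theorem~3.2]{MV24}. The idea of applying Deny's theorem~\cite{Deny} to uniqueness questions of this kind comes from~\cite{V24}. Our exchange argument is related to the Mineka coupling (see Lindvall~\cite{Lindvall}), and its conclusion has the form of the zero-two law of Ornstein and Sucheston~\cite{OS}. The limit laws come from the theorem of Darling and Kac~\cite{DK}.

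\subsection{Structure of the paper}
Section~\ref{sec:gen} treats general Markov chains, and Section~\ref{sec:RW} applies the results to invariant measures for random walks. Section~\ref{sec:conv} proves convergence to stationarity. Section~\ref{sec:count} concerns the number of entrances and level-crossings.

\section{Entrance and exit chains of general Markov chains}\label{sec:gen}

In this section we characterize invariance of the entrance and exit measures, and then relate the invariant measures of the three chains.

\subsection{Setup and notation}
Let $Y$ be a Markov chain with a transition kernel $P$ on a measurable space $(\XX,\FF)$, and let $A\in\FF$. For a possibly infinite measure $\nu$, put $\P_\nu:=\int\P_x\,\nu(dx)$. Kernels act on measures from the right and on functions from the left. We write $\nu(f)$ for the integral of $f$, and $f\nu$ for the measure with density $f$.

An \emph{entrance} occurs at time $k\ge1$ if $Y_{k-1}\in A^c$ and $Y_k\in A$. Let $T_n$ be the time of the $n$th entrance, or $\infty$ if there is none, and let $T_0:=0$. Denote by $N_n$ the number of entrances by time $n$. The entrance and exit chains are $Y^{\rangle A}_n:=Y_{T_n}$ and $Y^{A^c\rangle}_n:=Y_{T_n-1}$, both killed once $T_n=\infty$. Define
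\[
D(x,B):=\I_{A^c}(x)P(x,A\cap B),\qquad q:=D1,\qquad R:=P-D,
\]
and put $G:=\sum_{k\ge0}R^k$ and $Q:=GD$. Thus
\[
G(x,B)=\E_x\sum_{0\le k<T_1}\I(Y_k\in B),\qquad Q(x,B)=\P_x(T_1<\infty,\,Y_{T_1}\in B).
\]
From $G=I+RG=I+GR$ we get
\begin{equation}\label{eq:ids}
Q=D+RQ,\qquad GP+I=G+Q.
\end{equation}
The kernel of the entrance chain is $Q$. By~\cite[Lemma~2.1]{MV24}, the exit chain is Markov with the kernel
\[
Q^{ex}(x,dy):=q(x)^{-1}(DG)(x,dy)\,q(y),
\]
which we set to zero where $q(x)=0$. A measure $\nu$ on $A$ is \emph{invariant} for the entrance chain if $\nu Q=\nu$, and similarly for the exit chain. An invariant $\nu$ is \emph{proper} if $\P_\nu(T_1=\infty)=0$.

A $\sigma$-finite invariant measure $\mu$ of $Y$ is \emph{ergodic} if every shift-invariant event or its complement is $\P_\mu$-null. Equivalently, every bounded $f$ with $Pf=f$ $\mu$-a.e.\ is $\mu$-a.e.\ constant. Indeed, by martingale convergence, such functions correspond to the bounded invariant random variables $\lim f(Y_n)$. The same applies to proper invariant measures of the entrance chain.

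\subsection{Invariance}
Let $\mu$ be a $\sigma$-finite invariant measure of $Y$. The entrance and exit measures of~\cite{MV24} are
\[
\mu_A^{entr}:=\mu D,\qquad \mu_{A^c}^{exit}:=q\mu .
\]
Since $\mu R\le\mu$, the densities of $\mu R^n$ with respect to $\mu$ decrease. Their limit defines a measure $\mu^\infty\le\mu$.

\begin{theorem}\label{thm:inv}
Let $\mu$ be any $\sigma$-finite invariant measure of $Y$, and let $A\in\FF$. Then
\begin{equation}\label{eq:Riesz}
\mu=\mu_A^{entr}G+\mu^\infty,
\end{equation}
and the following are equivalent:
\begin{enumerate}[a)]
\item $\mu_A^{entr}$ is invariant for the entrance chain;
\item $\mu_{A^c}^{exit}$ is invariant for the exit chain;
\item $\mu^\infty(q)=0$.
\end{enumerate}
If $Y$ has a dual chain $\hat Y$ relative to $\mu$, then
\begin{equation}\label{eq:dual}
\mu^\infty(dx)=\P_x(\hat Y\text{ never steps from $A$ to $A^c$})\,\mu(dx).
\end{equation}
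\end{theorem}

In particular, Kac's formula $\mu=\mu_A^{entr}G$ holds if and only if $\mu^\infty=0$. Theorem~4.1 of~\cite{MV24} assumes that $\XX$ is Polish and that each of $Y$, $\hat Y$ a.s.\ reaches each of $A$, $A^c$ from $\mu$-a.e.\ point of the other set. By~\eqref{eq:dual}, the two conditions on $\hat Y$ already give $\mu^\infty=0$. The conditions on $Y$ serve only to make the measures proper. For example, let $Y_n=Y_0+n$ on $\Z$, with $\mu$ the counting measure. If $A$ consists of the negative even numbers, then $\mu_A^{entr}$ is invariant although $Y$ eventually leaves $A$ for good. If $A$ consists of the positive even numbers, then all $T_n$ are finite but $\mu_A^{entr}$ is not invariant.

\begin{proof}
Iterating $\mu=\mu D+\mu R$ gives $\mu=\sum_{k<n}\mu DR^k+\mu R^n$. Letting $n\to\infty$ on sets of finite measure $\mu$ proves~\eqref{eq:Riesz}. Applying $D$ to~\eqref{eq:Riesz}, or multiplying it by $q$, we obtain
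\[
\mu_A^{entr}=\mu_A^{entr}Q+\mu^\infty D,\qquad \mu_{A^c}^{exit}=\mu_{A^c}^{exit}Q^{ex}+q\mu^\infty .
\]
All these measures are $\sigma$-finite, and the last term of each equality has mass $\mu^\infty(q)$. This proves the equivalence. Finally, $\mu R^n(B)=\P_\mu(Y_n\in B,\,T_1>n)$. By time reversal, this equals $\int_B\P_x(E_n)\mu(dx)$, where $E_n$ is the event that none of the first $n$ steps of $\hat Y$ leads from $A$ to $A^c$. This gives~\eqref{eq:dual}.
\end{proof}

\subsection{Uniqueness and ergodicity}
When $\XX$ is a metric space, we will use the condition
\begin{equation}\label{eq:H}
\sum_{k\ge0}\P_x\big(Y_k\in\Int(A^c),\,Y_{k+1}\in\Int(A)\big)>0\qquad\text{for every }x\in\XX .
\end{equation}
A measure on a subset of $\XX$ is \emph{locally finite} if each point of this subset has a relative neighbourhood of finite measure.

\begin{theorem}\label{thm:bij}
Let $Y$ be a Markov chain on $(\XX,\FF)$, and let $A\in\FF$.
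\begin{enumerate}[a)]
\item The map $\mu\mapsto\mu_A^{entr}$ is a bijection from the $\sigma$-finite invariant measures of $Y$ with $\mu^\infty=0$ and $\P_\mu(T_1=\infty)=0$ onto the $\sigma$-finite proper invariant measures of the entrance chain. Such $\mu$ is ergodic if and only if $\mu_A^{entr}$ is.
\item Let $Y$ be weak Feller on a separable metric space, and let \eqref{eq:H} hold. Then $\mu\mapsto\mu_A^{entr}$ (resp.\ $\mu\mapsto\mu_{A^c}^{exit}$) is a bijection from the locally finite invariant measures of $Y$ with $\mu^\infty=0$ onto the locally finite invariant measures of the entrance (resp.\ exit) chain.
\end{enumerate}
\end{theorem}

Part b) extends~\cite[Theorem~3.3]{MV24}, where $Y$ is also topologically irreducible and recurrent. The assumptions made there imply~\eqref{eq:H} and, as shown there, Kac's formula.

\begin{proof}
By Theorem~\ref{thm:inv}, all the maps take values in the stated sets. They are injective since $q\mu$ determines $\mu D$, and $\mu=\mu DG$. Conversely, let $\nu Q=\nu$ and put $\mu:=\nu G$. Then $\mu D=\nu$ and $\mu P=\mu R+\nu=\mu$. If $\mu$ is $\sigma$-finite, then $\mu^\infty=0$ by~\eqref{eq:Riesz}.

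a) Let $\nu$ be $\sigma$-finite and proper. The function $e(x):=\P_x(T_1=\infty)$ satisfies $Re=e$, so $\mu(e)=\sum_k\nu(e)=0$. Choose $f>0$ with $\nu(f)<\infty$. Then $\sum_{k\ge0}2^{-k}P^kDf$ has $\mu$-integral $2\nu(f)$ and is positive on $\{e<1\}$, which is a set of full measure $\mu$. Hence $\mu$ is $\sigma$-finite, and the map is onto.

Assume that $\nu$ is ergodic, and let $f$ be bounded with $Pf=f$ $\mu$-a.e. For $\mu$-a.e.\ $x$, the sequence $f(Y_n)$ is a $\P_x$-martingale and $T_1<\infty$ a.s. Therefore $Qf=f$ $\mu$-a.e. Since $\nu\le\mu$, the function $f$ equals a constant $c$ $\nu$-a.e. From $\mu R^k\le\mu$ we get $\mu Q\ll\mu D=\nu$, hence $f=Qf=c$ $\mu$-a.e.

Assume that $\mu$ is ergodic, and let $g$ be bounded with $Qg=g$ $\nu$-a.e. Put $f:=Qg$. Then $f=g$ $\nu$-a.e., so $Df=Dg$ $\mu$-a.e. By~\eqref{eq:ids}, $Pf=Dg+RQg=f$ $\mu$-a.e. Thus $f$ is constant $\mu$-a.e., and $g$ is constant $\nu$-a.e.

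b) If $\eta Q^{ex}=\eta$, then $\eta$ is carried by $\{q>0\}$. Put $\nu:=(q^{-1}\eta)D$ and $\mu:=\nu G$. Then $q\mu=\eta Q^{ex}=\eta$, whence $\nu Q=\mu D=\nu$. So in both cases it remains to show that an invariant $\mu$ is locally finite whenever $\mu D$ or $q\mu$ is. This also makes $\mu$ $\sigma$-finite, by separability.

Fix $x$. By~\eqref{eq:H} and the Lindel\"of property, there are $k\ge0$ and open sets $U\subset\Int(A^c)$, $V\subset\Int(A)$ such that $\mu D(V)$ or $(q\mu)(U)$ is finite and the function $F(y):=\P_y(Y_k\in U,Y_{k+1}\in V)$ is positive at $x$. By the weak Feller property, $F$ is lower semicontinuous. By invariance, $\mu(F)\le\min\{\mu D(V),(q\mu)(U)\}<\infty$. Hence the neighbourhood $\{F>F(x)/2\}$ of $x$ has finite measure $\mu$.
\end{proof}

\section{Invariant measures for random walks in $\R^d$}\label{sec:RW}

From now on $Y=S$ and $\XX=\ZZ$, and all topological notions are relative to $\ZZ$. The walk is weak Feller, $\lambda$ is invariant for it, and its dual relative to $\lambda$ is the walk with increments $-X$, which we denote by $-S$. Put
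\[
\Theta:=\{\theta\in\R^d:\E e^{\theta\cdot X}=1\},\qquad \lambda_\theta(dx):=e^{-\theta\cdot x}\lambda(dx).
\]
Call a measure $\rho$ on $\Theta$ \emph{admissible} if $\int e^{-\theta\cdot x}\rho(d\theta)<\infty$ for all $x\in\R^d$. We will use the following result of~\cite{Deny}.

\begin{Deny}
The locally finite invariant measures of $S$ on $\ZZ$ are exactly the mixtures $\int\lambda_\theta\,\rho(d\theta)$ with admissible $\rho$, and $\rho$ is determined by the mixture.
\end{Deny}

In particular, $\lambda$ is ergodic for every random walk, which is the Choquet--Deny theorem. Indeed, if $f\ge0$ is bounded and $Pf=f$ a.e., then $f\lambda$ is invariant for $-S$, and a bounded mixture of exponentials is constant.

For $\theta\in\Theta$, the dual of $S$ relative to $\lambda_\theta$ is the random walk $\hat S^\theta$ with the kernel $\hat P_\theta f(y)=\E[e^{\theta\cdot X}f(y-X)]$. Say that a walk \emph{alternates} if from $\lambda$-a.e.\ starting point it a.s.\ visits both $A$ and $A^c$ infinitely often. Let $\Theta_A$ be the set of $\theta\in\Theta$ such that $\hat S^\theta$ alternates.

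\begin{theorem}\label{thm:class}
Let $S$ be any random walk in $\R^d$, and let a Borel set $A\subset\ZZ$ satisfy~\eqref{eq:H}. The locally finite invariant measures of the entrance chain are exactly
\[
\nu_\rho(dy)=\int_{\Theta_A}\E\big[e^{-\theta\cdot(y-X)};\,y-X\in A^c\big]\rho(d\theta)\,\lambda(dy),\qquad y\in A,
\]
where $\rho$ is an admissible measure on $\Theta_A$. Those of the exit chain are exactly $q\int_{\Theta_A}\lambda_\theta\,\rho(d\theta)$. In both cases, distinct $\rho$ give distinct measures.
\end{theorem}

\begin{proof}
For $\mu=\int\lambda_\theta\,\rho(d\theta)$, dominated convergence on bounded sets gives $\mu^\infty=\int\lambda_\theta^\infty\rho(d\theta)$. By~\eqref{eq:dual}, $\lambda_\theta^\infty=0$ if and only if $\hat S^\theta$ a.s.\ steps from $A$ to $A^c$ from a.e.\ starting point. A walk started under $\lambda$ avoids any given $\lambda$-null set, so by the Markov property this is equivalent to $\theta\in\Theta_A$. Thus $\mu^\infty=0$ exactly when $\rho$ is carried by $\Theta_A$, and then $\mu D=\nu_\rho$. Now apply Theorem~\ref{thm:bij}.b and Deny's theorem.
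\end{proof}

Uniqueness can fail. Let $\ZZ=\Z^2$ and $A=\{x_2\ge0\}$. Let the coordinates of $X$ be independent, the second uniform on $\{-1,0,1\}$ and the first taking these values with positive probabilities $p_-,p_0,p_+$, where $p_-\ne p_+$. Then $\Theta_A$ consists of the two points $0$ and $(\log(p_-/p_+),0)$.

\begin{cor}\label{cor:unique}
Let $S$ be any random walk in $\R^d$, and let $A\subset\ZZ$ be Borel.
\begin{enumerate}[a)]
\item If $S$ and $-S$ alternate, then $\lambda_A^{entr}$ is proper, invariant, and ergodic.
\item Assume that $\theta\cdot S$ oscillates for every $\theta\ne0$, and that $\lambda(A)>0$, $\lambda(A^c)>0$, $\lambda(\partial A)=0$. Then~\eqref{eq:H} holds, and every locally finite invariant measure of the entrance (resp.\ exit) chain is a multiple of $\lambda_A^{entr}$ (resp.\ $\lambda_{A^c}^{exit}$). These two measures are invariant if and only if $-S$ alternates.
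\end{enumerate}
\end{cor}

Part b) applies to all zero mean walks, all symmetric walks, and all recurrent walks. The recurrent case is in~\cite[Theorem~5.2]{MV24}, and the case of a half-line is in~\cite[Theorem~4]{V24}.

\begin{proof}
Part a) follows from~\eqref{eq:dual}, Theorem~\ref{thm:bij}.a, and ergodicity of $\lambda$.

For b), note that $\Theta=\{0\}$, because for $\theta\in\Theta$ the positive martingale $e^{\theta\cdot S_n}$ is a.s.\ bounded. By Theorem~\ref{thm:class}, it remains to check~\eqref{eq:H}.

The support of $X$ lies in no closed half-space bounded by a hyperplane through $0$. Hence for any $a$ in the support we have $-a=\sum_ic_ix_i$, a finite sum with $c_i\ge0$ and $x_i$ in the support. By Dirichlet's approximation theorem, we can choose $n\ge1$ with all $nc_i$ arbitrarily close to integers $m_i\ge0$. Then $(n-1)a+\sum_i m_ix_i$ is arbitrarily close to $-a$. So the closed semigroup generated by $0$ and the support is a group, and it equals $\ZZ$. Thus $S$ reaches every non-empty open set from every point with positive probability.

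By lower semicontinuity, it follows that $\P_\lambda(S_0\in\Int(A^c),S_k\in\Int(A))>0$ for some $k$. By stationarity, $\P_\lambda(S_0\in A^c,S_1\in A)>0$. As $\lambda(\partial A)=0$, the open set $\{y\in\Int(A^c):\P_y(S_1\in\Int(A))>0\}$ is non-empty. It can be reached from every point, which is~\eqref{eq:H}.
\end{proof}

\section{Convergence to stationarity}\label{sec:conv}

In this section $S$ is topologically recurrent. Then $d\le2$, and both $S$ and $-S$ a.s.\ visit every non-empty open subset of $\ZZ$ infinitely often from every starting point; see~\cite[Chapter~3]{Revuz}. Every zero mean walk on the line is recurrent.

\subsection{Results}
Call a Borel set $A\subset\ZZ$ \emph{regular} if $\lambda(A)>0$, $\lambda(A^c)>0$, $\lambda(\partial A)=0$, and one of the sets $A$, $A^c$ is either bounded or, for $d=1$, differs from $\ZZ\cap[0,\infty)$ by a bounded set. For such $A$, all $T_n$ are finite $\P_x$-a.s.\ for every $x$, and Corollary~\ref{cor:unique} applies in full. The total mass of the entrance measure is
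\[
c_A:=\P_\lambda(S_0\in A^c,\,S_1\in A)\in(0,\infty].
\]
We write $\|\cdot\|$ for the total variation norm.

\begin{theorem}\label{thm:conv}
Let $S$ be any topologically recurrent random walk, and let $A$ be regular.
\begin{enumerate}[a)]
\item If $c_A<\infty$, then for every $x\in\ZZ$,
\[
\P_x\big((S_{T_n-1},S_{T_n})\in\cdot\big)\longrightarrow c_A^{-1}\lambda(dy)D(y,dz)\qquad\text{weakly}.
\]
In particular, the entrance and exit chains converge in distribution to $\lambda_A^{entr}/c_A$ and $\lambda_{A^c}^{exit}/c_A$, respectively.
\item If $c_A=\infty$, then $|S_{T_n}|\to\infty$ in $\P_x$-probability for every $x\in\ZZ$.
\item In either case, $\|\eta Q^n-\eta'Q^n\|\to0$ for all probability measures $\eta,\eta'\ll\lambda$.
\end{enumerate}
\end{theorem}

If $c_A<\infty$, we can take $\eta'=\lambda_A^{entr}/c_A$ in c), so the stationary entrance chain is mixing. For $A=\ZZ\cap[0,\infty)$ we have $\lambda_A^{entr}=\pi_+$ and $c_A=\E X^+$. Since a transient walk satisfies $|S_n|\to\infty$ a.s., we get the following dichotomy.

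\begin{cor}\label{cor:over}
Let $S$ be any oscillating random walk on the line, and let $x\in\ZZ$. If $\E|X|<\infty$, then $\P_x(O_n\in\cdot)\to\pi_+/\E X^+$ weakly. Otherwise $O_n\to\infty$ in $\P_x$-probability.
\end{cor}

The first assertion is the conjecture of~\cite{MV20}. Weak convergence cannot be replaced by convergence in total variation: if $X\in\{-1,\sqrt2\}$, then the law of $O_n$ is atomic while $\pi_+$ has a density.

\subsection{Auxiliary results}
Put $B_r:=\{y\in\ZZ:|y|<r\}$ and $\tau_r:=\inf\{k\ge1:S_k\in B_r\}$. For $\delta>0$ and $B\subset\ZZ$, let $B^\delta:=\{y\in\ZZ:\dist(y,B)<\delta\}$. Put $F^\delta:=(A^c)^\delta\times A^\delta$. For regular $A$,
\begin{equation}\label{eq:fat}
c_A<\infty\quad\Longrightarrow\quad \P_\lambda\big((S_0,S_1)\in F^\delta\big)<\infty .
\end{equation}
Indeed, this is clear if $A$ or $A^c$ is bounded. Otherwise, passing from $A^c\times A$ to $F^\delta$ changes each factor by a bounded set, and $S_0$ and $S_1$ both have law $\lambda$ under $\P_\lambda$.

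We start with two standard facts.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[a)]
\item Every locally finite measure $\mu$ on $\ZZ$ with $\mu P\le\mu$ is a multiple of $\lambda$.
\item For every bounded $K\subset\ZZ$, we have $\sup_{y\in K}\P_y(\tau_1>m)\to0$ as $m\to\infty$, and
\[
\sup_{y\in\ZZ}G(y,K)<\infty,\qquad \sup_{y\in\ZZ}\E_y\#\{0\le j\le\tau_1:S_j\in K\}<\infty .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
a) For a continuous compactly supported $\phi\ge0$, the function $f(x):=\int\phi(y-x)\mu(dy)$ is continuous and satisfies $\E f(x-X)\le f(x)$. So along the walk $-S$ it is a non-negative supermartingale, which converges a.s. This walk visits every non-empty open set infinitely often, hence $f$ is constant. Thus $\mu$ is translation invariant.

b) The functions $\P_y(\tau_1\le m)$ and $\P_y(\exists k<m: S_k\in\Int(A^c),S_{k+1}\in\Int(A))$ are lower semicontinuous in $y$ and increase with $m$. The first tends to $1$, and the second has a positive limit by~\eqref{eq:H}. By compactness of $\Cl(K)$, the first converges uniformly on $K$, and both exceed some $c>0$ on $K$ for some $m$. So after each visit to $K$, with conditional probability at least $c$ there is an entrance within $m$ steps, and likewise a visit to $B_1$. Both numbers of visits to $K$ therefore have geometric tails, uniformly in $y$.
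\end{proof}

The next lemma finds two steps whose order affects the number of entrances.

\begin{lemma}\label{lem:swap}
There are open sets $J,J_1,J_2\subset\ZZ$ with $J\neq\varnothing$, $J_1\cap J_2=\varnothing$, and $\P(X\in J_i)>0$ for $i=1,2$, such that for all $y\in J$, $v\in J_1$, $w\in J_2$, the path $(y,y+v,y+v+w)$ contains exactly one entrance and the path $(y,y+w,y+v+w)$ contains none.
\end{lemma}

\begin{proof}
By regularity, there are $E\in\{A,A^c\}$ and a unit vector $u$ such that $b:=\sup\{u\cdot z:z\in\Int(E)\}$ is finite. Since $u\cdot S$ oscillates, the support of $X$ contains points $v_0,w_0$ with $u\cdot v_0<-\eps$ and $u\cdot w_0>\eps$ for some $\eps>0$. The set $\{z\in\Int(E):u\cdot z>b-\eps\}$ is open and non-empty. As $\lambda(\partial A)=0$, it contains a point $z$ such that none of
\[
z-v_0,\qquad z+w_0,\qquad z-v_0+w_0
\]
lies in $\partial A$. These three points have scalar product with $u$ greater than $b$, so they lie in $\Int(E^c)$. From $y_0:=z-v_0$, the steps $v_0,w_0$ give a path in $\Int(E^c)\times\Int(E)\times\Int(E^c)$. It contains exactly one entrance into $A$, whichever set $E$ is. The steps $w_0,v_0$ give a path inside $\Int(E^c)$. Take small neighbourhoods of $y_0$, $v_0$, $w_0$.
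\end{proof}

\begin{proposition}\label{prop:shift}
For every finite signed measure $\eta$ on $\ZZ$, we have $\|\eta Q^n-\eta Q^{n+1}\|\to0$.
\end{proposition}

\begin{proof}
By linearity, assume that $\eta$ is a probability, and work under $\P_\eta$. Define the a.s.\ finite stopping times
\[
\sigma_0:=0,\qquad \sigma_i:=2+\inf\{k\ge\sigma_{i-1}:S_k\in J\}.
\]
Let $\gamma_i$ be the indicator that the pair $(X_{\sigma_i-1},X_{\sigma_i})$ lies in $(J_1\times J_2)\cup(J_2\times J_1)$, and let $\eps_i$ be the indicator that it lies in $J_1\times J_2$. Since $\sigma_i-2$ is a stopping time, the $\gamma_i$ are i.i.d.\ with mean $2\P(X\in J_1)\P(X\in J_2)>0$. Fix $m$ and put
\[
\kappa:=\sum_{i\le m}\gamma_i,\qquad \xi:=\sum_{i\le m}\eps_i,\qquad \Xi:=\big(S_{\sigma_m},\,N_{\sigma_m}-\xi,\,\gamma_1,\dots,\gamma_m\big).
\]

For $i\le m$, consider the transformation that exchanges $X_{\sigma_i-1}$ and $X_{\sigma_i}$ if $\gamma_i=1$ and does nothing otherwise. It preserves $\P_\eta$ by the strong Markov property. It changes the path only at time $\sigma_i-1$, so it fixes all $\sigma_j$ and $\gamma_j$, and all $\eps_j$ with $j\ne i$. On $\{\gamma_i=1\}$ it replaces $\eps_i$ by $1-\eps_i$, and on this event $N_{\sigma_i}-N_{\sigma_i-2}=\eps_i$ by Lemma~\ref{lem:swap}. Hence it fixes $\Xi$. It follows that, given $\Xi$, the variable $\xi$ is binomial with parameters $\kappa$ and $1/2$. By unimodality, the conditional laws of $\xi$ and $\xi-1$ differ in norm by
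\[
2\cdot2^{-\kappa}\binom{\kappa}{\lfloor\kappa/2\rfloor}\le\frac{2}{\sqrt{\kappa+1}} .
\]

Let $f$ be measurable with $|f|\le1$. Put $\psi(z,k):=Q^kf(z)$ for $k\ge1$ and $\psi(z,k):=0$ for $k\le0$. On $\{N_{\sigma_m}<n\}$, the $n$th entrance is entrance number $n-N_{\sigma_m}$ after time $\sigma_m$. By the strong Markov property,
\[
\big|\eta Q^nf-\E_\eta\psi(S_{\sigma_m},n-N_{\sigma_m})\big|\le\P_\eta(N_{\sigma_m}\ge n).
\]
Use this for $n$ and $n+1$, write $N_{\sigma_m}=(N_{\sigma_m}-\xi)+\xi$, and condition on $\Xi$. We get
\[
\|\eta Q^n-\eta Q^{n+1}\|\le2\E_\eta(\kappa+1)^{-1/2}+2\P_\eta(N_{\sigma_m}\ge n).
\]
Let $n\to\infty$ and then $m\to\infty$.
\end{proof}

Fix $x\in\ZZ$. The mean occupation measure of the $n$th cycle is
\begin{equation}\label{eq:mun}
\mu_n:=\delta_xQ^{n-1}G=\sum_{t\ge0}\P_x(S_t\in\cdot\,,\ N_t=n-1).
\end{equation}
By Lemma~\ref{lem:basic}.b, $\sup_n\mu_n(K)<\infty$ for every bounded $K$.

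\begin{proposition}\label{prop:tight}
If $c_A<\infty$, then the sequence $(S_{T_n-1})_{n\ge1}$ is tight under $\P_x$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:sum}
\sum_{k\ge1}\sup_{y\in B_2}\P_y(T_k\le\tau_2)<\infty .
\end{equation}
Let $M:=\#\{0\le j<\tau_1:(S_j,S_{j+1})\in F^1\}$. For $y\in B_2$ and $u\in B_1$, run two walks from $y$ and $y+u$ with the same increments. While the first is outside $B_2$, the second is outside $B_1$. At each entrance of the first, the second makes a step in $F^1$. Hence $\P_y(T_k\le\tau_2)\le\P_{y+u}(M\ge k)$. Averaging over $u$ gives
\[
\sup_{y\in B_2}\P_y(T_k\le\tau_2)\le\frac1{\lambda(B_1)}\P_\lambda(S_0\in B_3,\,M\ge k).
\]
So the sum in~\eqref{eq:sum} is at most $\E_\lambda[M;S_0\in B_3]/\lambda(B_1)$. Denote by $\hat S$ the walk with increments $-X$. Reversing the first $j$ steps,
\begin{align*}
\E_\lambda[M;S_0\in B_3]
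&=\sum_{j\ge0}\P_\lambda\big(S_0\in B_3;\ S_1,\dots,S_j\notin B_1;\ (S_j,S_{j+1})\in F^1\big)\\
&=\int\P\big((z,z+X)\in F^1\big)\sum_{j\ge0}\P_z\big(\hat S_0,\dots,\hat S_{j-1}\notin B_1;\ \hat S_j\in B_3\big)\lambda(dz).
\end{align*}
The inner sum is bounded in $z$ by the last bound of Lemma~\ref{lem:basic}.b, applied to $\hat S$. The integral is then finite by~\eqref{eq:fat}. This proves~\eqref{eq:sum}.

Put $p_k(r):=\sup_{y\in B_2}\P_y(T_k\le\tau_2,\,|S_{T_k-1}|>r)$. We have $\tau_2\le\tau_1$, and by Lemma~\ref{lem:basic}.b the laws of $\tau_1$ under $\P_y$, $y\in B_2$, are tight. Hence
\[
p_k(r)\le\sup_{y\in B_2}\P_y\Big(\max_{j<\tau_1}|S_j|>r\Big)\to0,\qquad r\to\infty .
\]
By~\eqref{eq:sum} and dominated convergence, $\sum_kp_k(r)\to0$.

Now decompose according to the last time $t<T_n$ at which $S_t\in B_2$. If there is none, then $\tau_2\ge T_n\ge n$. Otherwise $N_t=n-k$ for some $1\le k\le n$, and the walk restarted at time $t$ makes its $k$th entrance no later than its first return to $B_2$. By the Markov property and~\eqref{eq:mun},
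\[
\P_x(|S_{T_n-1}|>r)\le\P_x(\tau_2\ge n)+\sum_{k=1}^n\mu_{n-k+1}(B_2)\,p_k(r).
\]
Since $\sup_n\mu_n(B_2)<\infty$, the right-hand side vanishes as $n\to\infty$ and then $r\to\infty$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:conv}}]
The sequence $(\mu_n)$ is relatively compact in the vague topology. Let $\mu$ be its limit along a subsequence, to which all the limits below refer. By~\eqref{eq:ids},
\[
\mu_nP+\delta_xQ^{n-1}=\mu_n+\delta_xQ^n .
\]
Let $\phi\ge0$ be continuous with compact support. By Proposition~\ref{prop:shift}, $\mu_n(P\phi)=\mu_n(\phi)+o(1)$. Since $P\phi$ is continuous and non-negative, $\mu(P\phi)\le\liminf\mu_n(P\phi)=\mu(\phi)$. So $\mu P\le\mu$, and $\mu=c\lambda$ for some $c\ge0$ by Lemma~\ref{lem:basic}.a.

The law of $(S_{T_n-1},S_{T_n})$ is $\mu_n(dy)D(y,dz)$. For a bounded continuous $f$ on $\ZZ^2$, put
\[
\bar f(y):=\I_{A^c}(y)\,\E[f(y,y+X);\,y+X\in A],
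\]
so that $\E_xf(S_{T_n-1},S_{T_n})=\mu_n(\bar f)$ and $|\bar f|\le q\sup|f|$. The function $\bar f$ is continuous at every $y\notin\partial A$ such that $\P(y+X\in\partial A)=0$. By Fubini's theorem, this is true for $\lambda$-a.e.\ $y$. Hence, for every continuous compactly supported $\chi:\ZZ\to[0,1]$,
\begin{equation}\label{eq:loc}
\mu_n(\chi\bar f)\to c\lambda(\chi\bar f).
\end{equation}

a) The measures $q\mu_n$ are the laws of $S_{T_n-1}$, which are tight by Proposition~\ref{prop:tight}. Also $\lambda(q)=c_A<\infty$. So we may let $\chi\uparrow1$ in~\eqref{eq:loc} and obtain $\mu_n(\bar f)\to c\lambda(\bar f)$. Taking $f=1$ gives $c=1/c_A$. The limit does not depend on the subsequence, which proves a).

b) With $f=1$, \eqref{eq:loc} gives $c\lambda(\chi q)\le1$ for all $\chi$. Since $\lambda(q)=\infty$, we have $c=0$. Thus the whole sequence $\mu_n$ tends vaguely to zero, and $\P_x(S_{T_{n-1}}\in K)\le\mu_n(K)\to0$ for every compact $K$.

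c) Put $\nu:=\lambda_A^{entr}$ and identify $L^1(\nu)$ with the finite signed measures that are absolutely continuous with respect to $\nu$. The kernel $Q$ is a contraction of this space. The measure $\zeta:=\eta Q-\eta'Q$ belongs to it, since $\lambda Q\ll\nu$, and has zero total mass. If $g\in L^\infty(\nu)$ annihilates all the measures $\omega-\omega Q$ with $\omega\in L^1(\nu)$, then $Qg=g$ $\nu$-a.e. By Corollary~\ref{cor:unique}.a, such $g$ is constant, so it annihilates $\zeta$. By the Hahn--Banach theorem, $\zeta$ is a limit in norm of measures $\omega-\omega Q$. Proposition~\ref{prop:shift} now gives $\|\zeta Q^n\|\to0$.
\end{proof}

\section{The number of entrances and level-crossings}\label{sec:count}

We keep the assumptions of Section~\ref{sec:conv} and suppose that $c_A<\infty$. Define the truncated Green function
\[
g(n):=\frac1{\lambda(B_1)}\sum_{k=0}^n\P_0(S_k\in B_1).
\]
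For $\beta\in[0,1)$, let $\MM_\beta$ have the Mittag-Leffler law, which is determined by the moments $\E\MM_\beta^k=k!/\Gamma(1+k\beta)$. Thus $\MM_0$ is standard exponential, and $\MM_{1/2}/\sqrt2$ is the absolute value of a standard normal variable.

\begin{theorem}\label{thm:count}
Let $S$ be any topologically recurrent random walk, let $A$ be regular with $c_A<\infty$, and let $x\in\ZZ$. There exist $b_n>0$ such that $N_n/b_n$ has a non-degenerate weak limit under $\P_x$ if and only if $g$ varies regularly. In this case its index $\beta$ lies in $[0,1/2]$, and
\[
\frac{N_n}{c_A\,g(n)}\tod\Gamma(1+\beta)\MM_\beta .
\]
\end{theorem}

For a zero mean walk on the line and $A=\ZZ\cap[0,\infty)$, we have $c_A=\E|X|/2$ and $|L_n-2N_n|\le1$. So the theorem holds with $L_n$ and $\E|X|$ in place of $N_n$ and $c_A$.

\begin{cor}\label{cor:stable}
The following holds under $\P_x$ for every $x\in\ZZ$.
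\begin{enumerate}[a)]
\item Let $d=1$ and $\E X=0$, and let $S_n/a_n$ converge in distribution to a stable law with index $\alpha\in(1,2]$ and density $p$. Then, with $\beta=1-1/\alpha$,
\[
\frac{a_n}{n}L_n\tod\E|X|\,p(0)\,\Gamma(\beta)\,\MM_\beta .
\]
\item For every recurrent walk in the plane and every regular $A$, the ratio $N_n/(c_Ag(n))$ converges in distribution to the standard exponential law.
\end{enumerate}
\end{cor}

When $\sigma^2:=\E X^2<\infty$, part a) with $a_n=\sigma\sqrt n$ is~\cite[Theorem~6.1]{MV24}, which was derived there from a limit theorem for local times that assumes finite variance. Chung and Kac~\cite{CK} treated symmetric stable increments. Borodin and Ibragimov~\cite{BI} studied more general functionals under lattice or smoothness assumptions. For lattice walks, Theorem~\ref{thm:count} follows quickly from classical results on countable chains; see~\cite{DK} and Kesten~\cite{Kesten}. The point here is that the law of $X$ and the starting point are arbitrary.

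We use the following result for Markov chains from~\cite{DK}; see also Bingham et al.~\cite[Section~8.11]{BGT}.

\begin{DK}
Let $Y$ be a Markov chain and $v\ge0$ a bounded measurable function. Assume that as $s\downarrow0$,
\begin{equation}\label{eq:DK}
\sum_{k\ge0}e^{-sk}\E_yv(Y_k)\sim H(s)\to\infty\qquad\text{uniformly in }y\in\{v>0\}.
\end{equation}
Let $Y$ start at a point of $\{v>0\}$, and put $W_n:=\sum_{k<n}v(Y_k)$. If $t\mapsto H(1/t)$ varies regularly at infinity with index $\beta\in[0,1)$, then $W_n/H(1/n)\tod\MM_\beta$. Conversely, if $W_n/b_n$ has a non-degenerate weak limit for some $b_n>0$, then $H$ is of this form.
\end{DK}

Fix a continuous compactly supported $v\ge0$ on $\ZZ$ with $\lambda(v)=1$ and $v(x)>0$, and take $Y=S$. The next proof adapts the perturbation of the starting point used in~\cite[Proposition~6.1]{MV24}.

\begin{proposition}\label{prop:ratio}
We have $N_n/W_n\to c_A$ $\P_x$-a.s.
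\end{proposition}

\begin{proof}
Put $F_\delta:=(\ZZ\setminus A^\delta)\times(\ZZ\setminus(A^c)^\delta)$. Let $v^\delta(y)$ and $v_\delta(y)$ be the supremum and infimum of $v$ over $y+B_\delta$. For $u\in B_\delta$,
\begin{gather*}
\I_{F_\delta}(y+u,z+u)\le\I_{A^c\times A}(y,z)\le\I_{F^\delta}(y+u,z+u),\\
v_\delta(y+u)\le v(y)\le v^\delta(y+u).
\end{gather*}
Write $m(F):=\P_\lambda((S_0,S_1)\in F)$. As $\delta\downarrow0$, the sets $F^\delta$ decrease to $\Cl(A^c)\times\Cl(A)$ and the sets $F_\delta$ increase to $\Int(A^c)\times\Int(A)$. By~\eqref{eq:fat} and $\lambda(\partial A)=0$, both $m(F^\delta)$ and $m(F_\delta)$ tend to $c_A$. Also $\lambda(v^\delta)$ and $\lambda(v_\delta)$ tend to $1$.

The shift is conservative and ergodic under $\P_\lambda$ by~\cite[Lemmas~3.1 and~5.1]{MV24}. So Hopf's ratio ergodic theorem~\cite[Section~2.2]{Aaronson} gives, for small $\delta$ and $\lambda$-a.e.\ starting point,
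\[
\frac{\sum_{k<n}\I_{F^\delta}(S_k,S_{k+1})}{\sum_{k<n}v_\delta(S_k)}\to\frac{m(F^\delta)}{\lambda(v_\delta)},\qquad
\frac{\sum_{k<n}\I_{F_\delta}(S_k,S_{k+1})}{\sum_{k<n}v^\delta(S_k)}\to\frac{m(F_\delta)}{\lambda(v^\delta)}\quad\text{a.s.}
\]
Since $\lambda(B_\delta)>0$, one such starting point is $x+u$ with $u\in B_\delta$. Compare the walks from $x$ and $x+u$ with the same increments. The inequalities above show that, $\P_x$-a.s., all limit points of $N_n/W_n$ lie between the two displayed limits. Let $\delta\downarrow0$ along a sequence.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:count}}]
Put $U_s:=\sum_{k\ge0}e^{-sk}\P_0(S_k\in\cdot)$ and $H(s):=U_s(B_1)/\lambda(B_1)$. By recurrence, $H(s)\to\infty$ as $s\downarrow0$. We claim that
\begin{equation}\label{eq:vague}
U_s/H(s)\to\lambda\qquad\text{vaguely as }s\downarrow0.
\end{equation}
For a compact $K$, Lemma~\ref{lem:basic}.b gives an $m$ such that $\sum_{j\le m}P^j\I_{B_1}\ge1/2$ on $K$. Since $U_sP\le e^sU_s$, we get $U_s(K)\le2(m+1)e^{sm}U_s(B_1)$. So the measures $U_s/H(s)$, $0<s\le1$, are vaguely relatively compact. Each limit point $\mu$ as $s\downarrow0$ satisfies $\mu P\le\mu$, and is a multiple of $\lambda$ by Lemma~\ref{lem:basic}.a. As $\lambda(\partial B_1)=0$, we have $\mu(B_1)=\lambda(B_1)$. This proves~\eqref{eq:vague}.

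The functions $v(y+\cdot)$ with $v(y)>0$ are equicontinuous and supported in a common compact set. Hence \eqref{eq:vague} implies~\eqref{eq:DK}. The function $H$ is the Laplace--Stieltjes transform of $g$. By Karamata's theorem~\cite[Theorem~1.7.1]{BGT}, $H(1/t)$ varies regularly with index $\beta$ if and only if $g$ does, and then $H(1/n)\sim\Gamma(1+\beta)g(n)$. By recurrence, $X$ is not concentrated on an affine hyperplane, so Esseen's concentration inequality~\cite{Esseen} gives
\begin{equation}\label{eq:conc}
\P_0(S_k\in B_1)=O(k^{-d/2}).
\end{equation}
Thus $\beta\in[0,1/2]$. The theorem now follows from the Darling--Kac theorem, Proposition~\ref{prop:ratio}, and Slutsky's lemma.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor:stable}}]
b) Here $A$ or $A^c$ is bounded, so $c_A<\infty$. By~\eqref{eq:conc}, $g(2n)-g(n)=O(1)$. Since $g$ increases to infinity, it varies slowly.

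a) Let $\varphi$ be the characteristic function of $X$. The function $1-|\varphi|$ varies regularly at zero with index $\alpha>1$, and $k(1-|\varphi(1/a_k)|)$ has a positive limit; see Ibragimov and Linnik~\cite[Section~2.6]{IL}. By Potter's bounds, there are $a,c>0$ such that $|\varphi(t/a_k)|^k\le e^{-c|t|}$ for $1\le|t|\le aa_k$ and all large $k$. If $\ZZ=h\Z$, we also take $a<2\pi/h$. Put
\[
f(y):=\frac1{2\pi}\int_{-a}^a\Big(1-\frac{|t|}a\Big)e^{ity}dt=\frac{1-\cos ay}{\pi ay^2}.
\]
Then $\lambda(f)=1$, by Poisson summation in the lattice case. By dominated convergence,
\[
a_k\E_0f(S_k)=\frac1{2\pi}\int\Big(1-\frac{|t|}{aa_k}\Big)^+\varphi(t/a_k)^k\,dt\to p(0)>0 .
\]
The sequence $1/a_k$ varies regularly with index $\beta-1$, so $U_{1/n}(f)\sim p(0)\Gamma(\beta)\,n/a_n$.

On the other hand, stopping at the first visit to $[y,y+1]$ gives $U_s([y,y+1])\le U_s([-1,1])=O(H(s))$ uniformly in $y$. Together with $f(y)=O(y^{-2})$ and~\eqref{eq:vague}, this yields $U_s(f)\sim H(s)$. Hence $g$ varies regularly with index $\beta$, and $\Gamma(1+\beta)g(n)\sim p(0)\Gamma(\beta)\,n/a_n$. It remains to apply Theorem~\ref{thm:count}.
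\end{proof}

\end{document}
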